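\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bbm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{condition}{Condition}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Short Optimality Proof for Age of Incorrect Information under Random Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter reports a binary symmetric Markov source to a receiver over a channel with random delay, with the aim of minimizing the Age of Incorrect Information (AoII). Chen and Ephremides proved that, if the system satisfies two inequalities, it is optimal to transmit exactly when the channel is idle and the receiver's estimate is wrong. We give a short proof of this theorem from first principles. One coupling and one telescoping sum express the cost of any policy as the cost of this threshold policy plus a sum of explicit waiting penalties, and the theorem follows from the sign of the penalties. The argument treats bounded delay and timeout together. It needs no stationary distribution, existence theorem, or iterative algorithm. It also shows that one of the two inequalities is redundant and that the other is necessary as well as sufficient. Finally, we give a system in which the latter fails.
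\end{abstract}

\section{Introduction}
A remote monitor is useful only while its picture of the source is accurate. The Age of Information (AoI)~\cite{survey} measures how old that picture is, whether or not it is still right. The Age of Incorrect Information (AoII), proposed in~\cite{aoii}, measures instead how long the picture has been wrong. When updates take a random time to arrive and cannot be recalled, each transmission blocks the channel for an unknown period. Hence, it is not obvious that an error should be reported at once. For AoI, waiting can indeed be better, and~\cite{wait} characterizes when this happens.

For AoII, the question is studied by Chen and Ephremides. They consider bounded delay in~\cite{delay} and a channel with timeout in~\cite{timeout}, and they treat both in~\cite{CE}. The main theorem of~\cite{CE} (Theorem~7 there) states that, under an explicit condition, the threshold policy with threshold one is optimal. Transmitters that can abort an update are considered in~\cite{preempt,dual}, which is a different control problem. We know of no proof of the main theorem of~\cite{CE} other than the policy improvement argument of its authors.

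That argument has several stages. It derives the multi-step transition probabilities and costs of a transmission, and from them the stationary behavior of threshold policies. It then obtains the existence of an optimal policy from the discounted problem. Next, an induction over iterative policy evaluation shows that the value function of the candidate policy is affine for positive AoII. Last, it applies the policy improvement theorem.

We keep the affine function and remove the stages around it. The function itself, its slope $\sigma$, the inequality $p\sigma\leq1$, and the expression that we call the waiting penalty all appear in~\cite[Appendix~M]{CE}; we derive what we need about them below. Summing a one-step relation along a trajectory is the standard verification technique for average cost problems~\cite{puterman}, and our Theorem~\ref{thm-identity} is a finite-horizon instance of the performance difference formula behind policy improvement~\cite{howard}. No result of these works is assumed in our proofs.

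This paper makes three contributions. 1) We prove the main theorem of~\cite{CE} directly. A coupling reduces the evaluation of the candidate policy to one linear equation in one unknown, and a telescoping sum then compares it with every other policy. 2) We count a slot spent on a redundant update as a slot spent waiting, which removes one of the two hypotheses in~\cite{CE}. 3) We show that the remaining hypothesis is necessary, write it in closed form, and show that it can fail.

Section~\ref{sec-system} sets up the problem. Section~\ref{sec-performance} evaluates an arbitrary policy, and Section~\ref{sec-optimal} deduces the theorem and its converse. Section~\ref{sec-numerical} gives the example. The proof of the main theorem consists of Sections~\ref{sec-performance} and~\ref{sec-proof}; the appendices serve only the third contribution.

\section{System Overview}\label{sec-system}
\subsection{System Model}
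The model is that of~\cite{CE}. Time is slotted. The source $X_k\in\{0,1\}$ flips between consecutive slots with probability $p\in(0,\frac12]$, independently of the past. We write $q\triangleq1-p$, so that $p\leq q$.

If the channel is idle at the start of slot $k$, the transmitter may send $X_k$ (action $a_k=1$) or wait ($a_k=0$). If the channel is busy, then $a_k=0$. The delays of the updates are independent of each other and of the source, and are distributed as an integer $T\geq1$ with $p_t\triangleq\Pr(T=t)$. For a fixed integer $t_{max}$, two channels are considered.
\begin{itemize}
\item \textbf{Assumption 1}: $T\leq t_{max}$, and every update is delivered.
\item \textbf{Assumption 2}: An update with $T>t_{max}$ is discarded after $t_{max}$ slots. We write $p_{t^+}\triangleq\Pr(T>t_{max})$.
\end{itemize}
The first is the case $p_{t^+}=0$ of the second, so we treat them together. An update sent in slot $k$ frees the channel at the start of slot $k+L$, where $L\triangleq\min\{T,t_{max}\}$. If it is delivered, the receiver's estimate becomes $\hat{X}_{k+L}=X_k$. The estimate changes in no other way, and the transmitter learns of each delivery at once.

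\subsection{Age of Incorrect Information}
The AoII $\Delta_k$ is the number of slots since the estimate was last correct. It obeys
\begin{equation}\label{eq-aoii}
\Delta_{k+1}=\mathbbm{1}\{X_{k+1}\neq\hat{X}_{k+1}\}(\Delta_k+1).
\end{equation}

\subsection{System Dynamics}
The state at the start of slot $k$ is $s_k=(\Delta_k,t_k,i_k)$. An idle channel has $t_k=0$ and $i_k=-1$. For a busy channel, $t_k$ is the time the current update has spent in it, and $i_k$ is $0$ if this update equals $\hat{X}_k$ and $1$ otherwise. The source is symmetric, and the remaining delay depends on the past only through $t_k$. Hence, given the history, the law of $s_{k+1}$ depends only on $(s_k,a_k)$.

\begin{definition}[Active and passive slots]
Slot $k$ is active if, during it, the channel carries an update that differs from $\hat{X}_k$. That is, either $i_k=1$, or $a_k=1$ and $\Delta_k\geq1$. Every other slot is passive.
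\end{definition}
If slot $k$ is passive, then $\hat{X}_{k+1}=\hat{X}_k$, and neither $i_k$ nor $i_{k+1}$ equals $1$.

\subsection{Problem Formulation}
We fix an arbitrary initial state $s_0$. A policy $\phi$ chooses each action from the history observed so far, possibly at random. Its average AoII over $K$ slots is
\[
J_K(\phi)\triangleq\frac1K\,\E_\phi\left[\sum_{k=0}^{K-1}\Delta_k\right].
\]
\begin{definition}[Optimal policy]
A policy $\phi^*$ is optimal if $\lim_KJ_K(\phi^*)$ exists and is at most $\liminf_KJ_K(\phi)$ for every policy $\phi$.
\end{definition}
\begin{definition}[Threshold policy]
Threshold policy $\tau$ sets $a_k=1$ exactly when $i_k=-1$ and $\Delta_k\geq\tau$. Its expected AoII, $\lim_KJ_K$, is denoted by $\bar{\Delta}_\tau$.
\end{definition}

\section{Policy Performance Analysis}\label{sec-performance}
We first study one transmission and then sum over time.

\subsection{A Single Transmission}
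We define
\[
A\triangleq\frac{1-\E[q^L]}{p},\qquad
B\triangleq\sum_{t=1}^{t_{max}}p_t\,p\,q^{t-1}+p_{t^+}q^{t_{max}},
\]
and $\sigma\triangleq A/(1-B)$. Under either assumption, this is the constant $\sigma$ of~\cite{CE}. Since $p\leq q$, we have $B\leq\E[q^L]=1-pA<1$. Hence,
\begin{equation}\label{eq-sigma}
\sigma=A+B\sigma,\qquad p\sigma\leq1.
\end{equation}
For a real number $\theta$ to be chosen next, let
\[
V(0)\triangleq0,\qquad V(\Delta)\triangleq\frac{\theta}{p}+\sigma(\Delta-1)\quad\text{for }\Delta\geq1.
\]
We write $\E_\Delta$ and $\Pr_\Delta$ when a transmission starts in slot $0$ from state $(\Delta,0,-1)$.

\begin{lemma}\label{lem-single}
There is a unique $\theta$ such that, for all $\Delta\geq1$,
\begin{equation}\label{eq-single}
V(\Delta)=\E_\Delta\left[\sum_{k=0}^{L-1}(\Delta_k-\theta)+V(\Delta_L)\right].
\end{equation}
\end{lemma}
\begin{proof}
For $0\leq k\leq L$, let $I_k$ be the indicator that the estimate is wrong in all of the slots $0,\dots,k$. For $k<L$, this means that the source has not flipped up to slot $k$. The same holds for $k=L$ if the update is discarded. If the update is delivered, then $I_L=1$ means that the first flip occurs between slots $L-1$ and $L$. Conditioning on $T$ gives
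\[
\E\left[\sum_{k=0}^{L-1}I_k\right]=\E\left[\sum_{k=0}^{L-1}q^k\right]=A,\qquad\E[I_L]=B.
\]
Now raise the initial AoII from $\Delta\geq1$ to $\Delta+1$, keeping the source path and the delay fixed. By \eqref{eq-aoii}, each $\Delta_k$ rises by $I_k$, and so $V(\Delta_L)$ rises by $\sigma I_L$. The right side of \eqref{eq-single} therefore rises by $A+B\sigma=\sigma$, as does the left side.

It remains to satisfy \eqref{eq-single} at $\Delta=1$. With $x^+\triangleq\max\{x,0\}$, this is the linear equation
\begin{multline}\label{eq-theta}
\theta\left(\E[L]+\frac{\Pr_1(\Delta_L=0)}{p}\right)\\
=\E_1\left[\sum_{k=0}^{L-1}\Delta_k+\sigma(\Delta_L-1)^+\right],
\end{multline}
in which the coefficient of $\theta$ is positive.
\end{proof}
From now on, $\theta$ has this value.

\subsection{Expected AoII}
We define the \emph{waiting penalty} by $\delta(0)\triangleq0$ and
\begin{equation}\label{eq-penalty}
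\delta(\Delta)\triangleq(1+q\sigma-2\theta)+(1-p\sigma)(\Delta-1),\quad\Delta\geq1.
\end{equation}

\begin{theorem}\label{thm-identity}
For every policy $\phi$,
\begin{equation}\label{eq-identity}
J_K(\phi)=\theta+\frac1K\,\E_\phi\Bigg[\sum_{\substack{0\leq k<K\\ k\text{ passive}}}\delta(\Delta_k)\Bigg]+O\!\left(\frac1K\right).
\end{equation}
\end{theorem}
\begin{proof}
We extend $V$ to a function $h$ of the state $s=(\Delta,t,i)$. If $i\neq1$, let $h(s)\triangleq V(\Delta)$. If $i=1$, let
\begin{equation}\label{eq-h}
h(s)\triangleq\E\left[\sum_{k=0}^{R-1}(\Delta_k-\theta)+V(\Delta_R)\,\middle|\,s_0=s\right],
\end{equation}
where $R$ is the number of slots until the current transmission ends. We claim that
\begin{multline}\label{eq-step}
\Delta_k-\theta+\E[h(s_{k+1})\mid s_k,a_k]-h(s_k)\\
=\mathbbm{1}\{k\text{ passive}\}\,\delta(\Delta_k).
\end{multline}
\begin{itemize}
\item \emph{Slot $k$ is active.} Then $h(s_k)$ is given by \eqref{eq-h}: by definition if $i_k=1$, and by Lemma~\ref{lem-single} if the transmission starts in slot $k$. The first term in \eqref{eq-h} is $\Delta_k-\theta$. Given $s_{k+1}$, the remaining terms have mean $h(s_{k+1})$, whether the transmission continues or has just ended. So the left side of \eqref{eq-step} is $0$.
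\item \emph{Slot $k$ is passive.} Then $h$ agrees with $V$ at both $s_k$ and $s_{k+1}$, and the estimate does not change. If $\Delta_k=0$, the left side of \eqref{eq-step} is $-\theta+pV(1)=0$. If $\Delta_k=\Delta\geq1$, it is
\begin{multline*}
\Delta-\theta+qV(\Delta+1)-V(\Delta)\\
=\Delta-\theta+q\sigma-pV(\Delta)=\delta(\Delta).
\end{multline*}
\end{itemize}
Taking expectations in \eqref{eq-step} and averaging over $0\leq k<K$ gives \eqref{eq-identity} with remainder $(h(s_0)-\E_\phi[h(s_K)])/K$.

We finish by showing that $\E_\phi[h(s_K)]$ is bounded. Since $R\leq t_{max}$ and AoII grows by at most one per slot, $|h(s)|\leq c(1+\Delta)$ for a constant $c$. Next, $\Delta_k$ and $\hat{X}_{k+1}$ are determined by $X_0,\dots,X_k$, the delays, and the policy's randomization. Given these, $X_{k+1}$ takes each value with probability at most $q$. By \eqref{eq-aoii},
\[
\E_\phi[\Delta_{k+1}]\leq q\,(\E_\phi[\Delta_k]+1),
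\]
and hence $\E_\phi[\Delta_K]\leq\Delta_0+1/p$ for all $K$.
\end{proof}

\begin{corollary}\label{cor-theta}
$\bar{\Delta}_1=\theta$.
\end{corollary}
\begin{proof}
The channel is idle at some point in the first $t_{max}$ slots. From then on, under threshold policy $1$, every passive slot has $\Delta_k=0$ and contributes nothing to \eqref{eq-identity}.
\end{proof}

\section{Optimal Policy}\label{sec-optimal}
\subsection{Optimality Proof}\label{sec-proof}
\begin{condition}\label{con}
$\displaystyle\bar{\Delta}_1\leq\frac{1+(1-p)\sigma}{2}$.
\end{condition}

\begin{theorem}\label{thm-main}
Under \textbf{Assumption 1} or \textbf{Assumption 2}, if Condition~\ref{con} holds, then threshold policy $\tau=1$ is optimal from every initial state.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor-theta}, Condition~\ref{con} says that the first term in \eqref{eq-penalty} is nonnegative. The second term is nonnegative by \eqref{eq-sigma}. Hence $\delta\geq0$, and Theorem~\ref{thm-identity} gives $\liminf_KJ_K(\phi)\geq\theta=\bar{\Delta}_1$ for every policy $\phi$.
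\end{proof}

\begin{remark}
The hypothesis of~\cite[Theorem~7]{CE} is
\[
\bar{\Delta}_1\leq\min\left\{\bar{\Delta}_0,\frac{1+(1-p)\sigma}{2}\right\}.
\]
It implies Condition~\ref{con}, so Theorem~\ref{thm-main} contains that theorem. Moreover, by Theorem~\ref{thm-main}, the inequality $\bar{\Delta}_1\leq\bar{\Delta}_0$ follows from the other one and need not be checked.
\end{remark}

\subsection{Necessity of the Condition}
The same identity shows that the hypothesis cannot be weakened further.
\begin{theorem}\label{thm-converse}
If Condition~\ref{con} fails, then $\delta(1)<0$, and the threshold policy $\phi$ with $\tau=2$ satisfies
\[
\limsup_{K\to\infty}J_K(\phi)\leq\bar{\Delta}_1+\frac{p^2}{t_{max}}\,\delta(1)<\bar{\Delta}_1.
\]
Hence, threshold policy $1$ is optimal if and only if Condition~\ref{con} holds.
\end{theorem}
\begin{proof}
Threshold policy $2$ collects the negative penalty $\delta(1)$ in a positive fraction of the slots and, in the long run, no other penalty. Appendix~\ref{app-converse} gives the details.
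\end{proof}

\subsection{Evaluating the Condition}
To test Condition~\ref{con} on a given system, we need the value of $\bar{\Delta}_1$. Let
\[
\lambda\triangleq1-2p,\qquad u_t\triangleq\frac{1-\lambda^t}{2},\qquad u\triangleq\E[u_L].
\]
\begin{corollary}\label{cor-closed}
Under either assumption,
\begin{equation}\label{eq-closed}
\bar{\Delta}_1=\frac{p\,\E[L]-\lambda u+2p\sigma\,(pu+p_{t^+}\lambda u_{t_{max}})}{2p\,\big(p\,\E[L]+1-u-p_{t^+}\lambda^{t_{max}}\big)}.
\end{equation}
\end{corollary}
\begin{proof}
It suffices to evaluate the terms of \eqref{eq-theta}, which we do in Appendix~\ref{app-closed}.
\end{proof}

\section{Numerical Results}\label{sec-numerical}
One family of delays tested in~\cite{CE} is $p_1=p_{t_{max}}=\frac12$ under \textbf{Assumption 1}. The condition is reported there to hold in all the cases tried, which have $t_{max}\leq15$. It does not hold throughout this family. Take $p=\frac14$ and $t_{max}=20$. Then $\E[L]=\frac{21}{2}$, $u=\frac38-2^{-22}$, and
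\[
\sigma=\frac{20-16\,(3/4)^{20}}{7-(3/4)^{19}}\approx2.8516.
\]
Substituting into \eqref{eq-closed} gives
\[
\bar{\Delta}_1\approx1.582,\qquad\frac{1+(1-p)\sigma}{2}\approx1.569.
\]
By Theorem~\ref{thm-converse}, threshold $2$ is strictly better than threshold $1$ in this system. As with AoI~\cite{wait}, a highly variable delay can make waiting worthwhile even though transmissions are free.

\section{Conclusion}
The expected AoII of any policy is that of threshold policy $1$ plus the average waiting penalty over time, charged in the passive slots. For positive AoII, the penalty is affine and nondecreasing, so its sign at AoII one decides whether threshold policy $1$ is optimal. This proves the theorem of Chen and Ephremides, removes one of its hypotheses, and shows that the other is exact.

\appendices
\section{Proof of Theorem~\ref{thm-converse}}\label{app-converse}
By Corollary~\ref{cor-theta}, Condition~\ref{con} fails exactly when $\delta(1)<0$. Consider threshold policy $2$. From the first idle slot on, the passive slots are those in state $(0,0,-1)$ or $(1,0,-1)$. Theorem~\ref{thm-identity} therefore gives
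\[
J_K(\phi)=\theta+\frac{\delta(1)}{K}\sum_{k=0}^{K-1}\Pr\big(s_k=(1,0,-1)\big)+O\!\left(\frac1K\right).
\]
For $k\geq1$, the event $\{i_k=-1\}$ and the estimate $\hat{X}_k$ are determined by $X_0,\dots,X_{k-1}$ and the delays. Given these, with probability at least $p^2$ we have both $X_k=\hat{X}_k$ and $X_{k+1}\neq X_k$. Hence,
\[
\Pr\big(s_{k+1}=(1,0,-1)\big)\geq p^2\Pr(i_k=-1).
\]
Any $t_{max}$ consecutive slots include one with $i_k=-1$. So the sum above is at least $p^2K/t_{max}-O(1)$, and the bound follows. Together with Theorem~\ref{thm-main}, it gives the equivalence.

\section{Proof of Corollary~\ref{cor-closed}}\label{app-closed}
We have $u_0=0$ and $u_{t+1}=qu_t+p(1-u_t)$, so $u_t=\Pr(X_t\neq X_0)$. Let $Z_k$ be the AoII when $Z_0=1$ and the estimate is never changed. Then $\Pr(Z_k>0)=1-u_k$, and \eqref{eq-aoii} gives
\[
\E[Z_{k+1}]=q\,\E[Z_k]+1-u_{k+1}.
\]
The sequence $u_{k+1}/p$ satisfies the same recursion and also starts at $1$. Hence, $\E[Z_k]=u_{k+1}/p$.

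For a transmission started from $(1,0,-1)$, we have $\Delta_k=Z_k$ for $k<L$, and the process $Z$ is independent of $T$. Summing the geometric series yields
\[
\E_1\left[\sum_{k=0}^{L-1}\Delta_k\right]=\frac{p\,\E[L]-\lambda u}{2p^2}.
\]
Next, $(\Delta_L-1)^+=Z_{L-1}\mathbbm{1}\{\Delta_L>0\}$. We condition on $T$.
\begin{itemize}
\item If $T=t\leq t_{max}$, an error in slot $t-1$ persists with probability $p$. So $(\Delta_L-1)^+$ has mean $u_t$. Also, $\Delta_L=0$ with probability $1-u_t$.
\item If $T>t_{max}$, an error in slot $t_{max}-1$ persists with probability $q$. So $(\Delta_L-1)^+$ has mean $qu_{t_{max}}/p$. Also, $\Delta_L=0$ with probability $u_{t_{max}}$.
\end{itemize}
Averaging over $T$ and using $q-p=\lambda$, we obtain
\begin{align*}
\E_1[(\Delta_L-1)^+]&=u+p_{t^+}\lambda u_{t_{max}}/p,\\
\Pr\nolimits_1(\Delta_L=0)&=1-u-p_{t^+}\lambda^{t_{max}}.
\end{align*}
Inserting these three expressions into \eqref{eq-theta} and applying Corollary~\ref{cor-theta} gives \eqref{eq-closed}.

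\end{document}
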